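\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Zh}{\widehat{\mathcal Z}}
\newcommand{\Zb}{\overline{\mathcal Z}}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Ch}{\widehat C}
\newcommand{\Rh}{\widehat R}
\newcommand{\Wh}{\widehat W}
\newcommand{\Pp}{\mathsf P}
\newcommand{\bp}{{\bf p}}
\newcommand{\ff}{{\bf f}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Completeness of $\infty$-cycles]
{Completeness of $\infty$-cycles in the $SU(2)$ invariant Thirring model}
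\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ff=(f_n)_{n\ge0}$ be a form factor of the $SU(2)$ invariant Thirring model with values in $\mathfrak{sl}_2$-singular vectors. Jimbo, Miwa, Mukhin and Takeyama introduced a $U_{\sqrt{-1}}(\widetilde{\mathfrak{sl}}_2)$-module $\Zh$ of $\infty$-cycles, and conjectured that every such $\ff$ is the hypergeometric integral of an element of $\Zh$.

We prove this conjecture for form factors whose exponential growth rate in a rapidity is bounded independently of $n$, and show that these are exactly the form factors obtained from $\Zh$. If the rate depends on $n$, one obtains the completion of $\Zh$. With no growth condition, $\ff$ still comes from an $\infty$-cycle, whose coefficients are then holomorphic functions. The form factors with growth rates $a$ at $-\infty$ and $b$ at $+\infty$ span an $\mathfrak{sl}_2$-module of dimension $4^{a+b}$, whose character is a product of two Demazure characters.
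\end{abstract}

\maketitle

\section{Introduction}

In Smirnov's bootstrap \cite{S}, a local field of a massive integrable model is described by its form factor, a tower
\[
\ff=(f_n(\beta_1,\dots,\beta_n))_{n\ge0}
\]
of meromorphic functions. Two axioms make each $f_n$ a solution of the qKZ equation at level zero. A third expresses a residue of $f_n$ through $f_{n-2}$. This paper concerns the $SU(2)$ invariant Thirring model, and the question whether the known solutions of the axioms are all the solutions.

The known solutions were built in three steps. First, Nakayashiki, Pakuliak and Tarasov \cite{NPT} attached a hypergeometric solution of the first two axioms to each deformed cycle $P(X_1,\dots,X_l|z_1,\dots,z_n)$, where $z_j=e^{\beta_j}$. Tarasov \cite{T} determined the null cycles, whose integrals vanish. Second, Nakayashiki and Takeyama \cite{NT} found a recursion between cycles that implies the third axiom. Its solutions are called $\infty$-cycles. Third, Nakayashiki \cite{N1,N2} described the minimal cycles, which are the possible first terms of $\infty$-cycles, and extended them to towers in the chiral case.

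Jimbo, Miwa, Mukhin and Takeyama \cite{JMMT}, continuing \cite{JMT}, let $U_{\sqrt{-1}}(\widetilde{\mathfrak{sl}}_2)$ act on the space $\Zb$ of $\infty$-cycles. They considered a submodule $\Zh$ generated by two explicit towers. Their main theorem says that taking first terms gives an isomorphism
\begin{equation}\label{eq:old}
\operatorname{gr}\Zh\simeq\oplus_{N\ge0}\Wh_N
\end{equation}
onto the minimal cycles. Together with Feigin and Kashiwara, they then related $\infty$-cycles to the tensor product of a level $1$ and a level $-1$ module \cite{FJKMMT}.

These results describe cycles. To pass to form factors, one must know that a solution of the first two axioms without poles in the physical strip comes from a minimal cycle. Tarasov's theorem writes it as an integral, but the coefficients of the cycle are arbitrary meromorphic functions. The missing statement is an assumption in \cite{N1,JMT,JMMT}, and we know of no later proof. In \cite[Section 4.3]{JMMT} it is conjectured that integration gives an isomorphism
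\begin{equation}\label{eq:Phi}
\Phi:\Lc\longrightarrow\Fc,
\end{equation}
where $\Lc$ is $\Zh$ modulo null cycles and $\Fc$ is the space of form factors with values in singular vectors.

We prove the missing statement and the conjecture. The conjecture leaves the analytic class of $\Fc$ unspecified. We impose the usual analyticity in the physical strip and treat three growth conditions. Theorem \ref{thm:main} gives the following correspondence.
\begin{center}
\begin{tabular}{l|l}
growth of $f_n$ in $\beta_n$ & source of $\ff$\\ \hline
exponential, rate independent of $n$ & $\Zh$\\
exponential, rate depending on $n$ & $\Zb$\\
unrestricted & $\infty$-cycles with holomorphic coefficients
\end{tabular}
\end{center}
Thus \eqref{eq:Phi} is an isomorphism when $\Fc$ is defined by the first condition, and the uniformity in $n$ cannot be dropped.

The first line rests on a refinement of \eqref{eq:old}. We show that $\Zh$ consists precisely of the $\infty$-cycles whose degrees in each $z_j$ obey two-sided bounds along the whole tower, and that \eqref{eq:old} holds for each pair of bounds (Theorem \ref{thm:cycles}). As a result, the form factors that grow at most like $e^{a|\beta_n|}$ at $-\infty$ and $e^{b|\beta_n|}$ at $+\infty$ have the character
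\[
\chi(q^{-1},y;a)\,\chi(q,y;b),
\]
where $\chi(q,y;L)$ is a level one Demazure character (Corollary \ref{cor:count}). This is an exact finite form of the factorization into two chiralities suggested in \cite[Section 3.3]{JMMT}.

The main analytic step is a determinant evaluation. We construct minimal cycles of small degree, one for each dimension of the space of singular vectors. The determinant of their integrals is, up to an elementary factor, a polynomial in $z_n$, and its forced zeros exhaust its degree. Hence the determinant has no zero in the strip, and Cramer's rule controls all other solutions.

Some remarks are in order. For scalar $S$-matrices the reduction to polynomials is immediate, and solutions have been counted by their first terms and their growth in \cite{CM,Ko,DN}. We take that point of view from these papers. Determinants of hypergeometric solutions go back to \cite{TV}. Our cycles are modelled on the descent monomials of \cite{GS}, and their construction by divided powers imitates that of Demazure crystals \cite{Ka}. We do not treat the sine-Gordon model. Sections \ref{sec:cycles} and \ref{sec:infty} do not depend on the model, but analogues of the facts (F2) and (F3) below would be needed.

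The paper is arranged as follows. Section \ref{sec:cycles} introduces ranges and leading words of deformed cycles. In Section \ref{sec:infty} we prove the refinement of \eqref{eq:old} and compute characters. Section \ref{sec:ff} contains the determinant formula and the completeness theorem. Appendix \ref{app:est} supplies estimates for the integrals, and Appendix \ref{app:hol} deals with unrestricted growth.

\section{Deformed cycles and words}\label{sec:cycles}

\subsection{The module of deformed cycles}

Let $U=U_{\sqrt{-1}}(\widetilde{\mathfrak{sl}}_2)$ be the quantum loop algebra with divided powers, as in \cite{JMMT}. We write $E_i,F_i$ $(i=0,1)$ for its Chevalley generators and $x_k^\pm$ for its Drinfeld generators, so that $F_1=x_0^-$.

Let $K_n=\C(z_1,\dots,z_n)$, let $\Rh_n$ be the ring of symmetric Laurent polynomials, and let $e_k$ be the elementary symmetric polynomials. Put
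\[
A_{n,l}=\wedge^l\bigl(\oplus_{j=0}^{n-1}K_nX^j\bigr),\qquad
\Ch_{n,l}=\wedge^l\bigl(\oplus_{j=0}^{n-1}\Rh_nX^j\bigr).
\]
Their elements are skew-symmetric polynomials in $X_1,\dots,X_l$, and have weight $n-2l$. We grade them by $\deg_0z_j=1$, $\deg_0X_p=-1$. A deformed cycle $P\in\Ch_{n,l}$ is \emph{minimal} if it vanishes when $X_l^{-1}=z_{n-1}=-z_n$. The minimal cycles form an $\Rh_n$-module $\Wh_{n,l}$, and $W_{n,l}$ is the subspace with polynomial coefficients. Omitting $l$ means summing over it. We denote the unit of $A_{n,0}$ by $1_n$.

Let $V=\C v_+\oplus\C v_-$ and
\[
G_j(X)=\prod_{k<j}(1+z_kX)\prod_{k>j}(1-z_kX).
\]
We use the following facts, in which $(x)_k=\prod_{j=0}^{k-1}(1-q^jx)$.
\begin{itemize}
\item[(C1)] \cite[Proposition 2.1, Appendix A]{JMMT} The algebra $U$ acts $K_n$-linearly on $A_n$. This module is the tensor product $V^{\otimes n}\otimes K_n$ of evaluation modules, with
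\[
E_1v_-=v_+,\quad F_1v_+=v_-,\quad E_0v_+=z_jv_-,\quad F_0v_-=z_j^{-1}v_+
\]
in the $j$-th factor. The vector $v_\epsilon=v_{\epsilon_1}\otimes\dots\otimes v_{\epsilon_n}$ is a nonzero constant multiple of $\bigwedge_{\epsilon_j=-}G_j$.
\item[(C2)] \cite[Section 2.2]{JMMT} For $k<0$, up to a nonzero constant, $x_k^+.P$ is the coefficient of $t^k$ in the expansion of $P(X_1,\dots,X_{l-1},t)/\prod_j(1-z_jt)$ at $t=\infty$. It is zero if $l=0$.
\item[(C3)] \cite[Proposition 2.4]{JMMT} We have $\Wh_n=U.1_n$.
\item[(C4)] \cite{N1,JMT} The Hilbert series of $W_{n,l}$ for $\deg_0$ is $1/((q)_l(q)_{n-l})$.
\end{itemize}

Set $u_{2k}=z^kv_-$ and $u_{2k+1}=z^kv_+$. A \emph{word} is an element $\omega\in\Z^n$. The vectors $u_\omega=u_{\omega_1}\otimes\dots\otimes u_{\omega_n}$, with $z=z_j$ in the $j$-th factor, form a $\C$-basis of $V^{\otimes n}[z_1^{\pm1},\dots,z_n^{\pm1}]$. By (C3) this space contains $\Wh_n$. The \emph{exponents} of $\omega$ are the numbers $\lfloor\omega_j/2\rfloor$. Its \emph{sign word} has $+$ at the odd letters and $-$ at the even ones.

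Let $1_J$ be the indicator vector of $J\subset\{1,\dots,n\}$. The coproduct formula for divided powers gives
\begin{equation}\label{eq:div}
E_i^{(r)}u_\omega=\sum_J(*)\,u_{\omega+1_J},\qquad
F_i^{(r)}u_\omega=\sum_{J'}(*)\,u_{\omega-1_{J'}},
\end{equation}
where $(*)$ denotes nonzero constants. Here $J$ runs over the $r$-subsets of $\{j:\omega_j\not\equiv i\bmod2\}$, and $J'$ over those of $\{j:\omega_j\equiv i\bmod 2\}$.

\subsection{Ranges and leading words}

Write $P\in A_n$ as $\sum p_\epsilon v_\epsilon$. We say that $P$ has \emph{range} $[s,s']$ if, for every $j$, each $p_\epsilon$ is $O(z_j^s)$ at $z_j=0$ and $O(z_j^{s'})$ at $z_j=\infty$, as a rational function of $z_j$. We allow $s>s'$. For Laurent polynomials the condition means that all exponents lie in $[s,s']$.

\begin{lem}\label{lem:range}
\begin{enumerate}
\item If $P\in\Ch_n$, the denominators of the $p_\epsilon$ are products of factors $z_j$ and $z_j+z_k$.
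\item If $1\le k_1,\dots,k_l\le n-1$, then $X^{k_1}\wedge\dots\wedge X^{k_l}$ has range $[0,-l]$.
\item Let $P$ have range $[s,s']$. Then so do $E_1^{(r)}P$ and $F_1^{(r)}P$, while $E_0^{(r)}P$ has range $[s,s'+1]$ and $F_0^{(r)}P$ has range $[s-1,s']$. For each $g\in U$ there is a $k$, independent of $n$ and $P$, such that $g.P$ has range $[s-k,s'+k]$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix of $G_1,\dots,G_n$ in the basis $1,X,\dots,X^{n-1}$ has a nonzero homogeneous determinant of degree $\binom n2$. If $z_j=-z_k$ with $j<k$, all the $G$'s vanish at $X=z_k^{-1}$. So the determinant is a constant times $\prod_{j<k}(z_j+z_k)$, which proves (1).

The entries have degree at most one in $z_j$, and the coefficients of $X^0$ equal $1$. For $k\ge1$, the cofactors that express $X^k$ therefore have degree at most $n-2$ in $z_j$. The determinant has degree $n-1$ and is not divisible by $z_j$. Hence $X^k$ has range $[0,-1]$, and (2) follows.

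The first part of (3) follows from \eqref{eq:div}. Before the deformation parameter is specialized, a lift of $g$ is a linear combination of products of at most $k$ Chevalley generators, for some $k$. Its matrix entries on $V^{\otimes n}$ then have exponents in $[-k,k]$ for every $n$. This property survives specialization.
\end{proof}

Order words lexicographically, and order sign words lexicographically with $-$ smaller than $+$. For nonzero $P\in V^{\otimes n}[z_1^{\pm1},\dots,z_n^{\pm1}]$, let $\lead P$ be the largest word that occurs in $P$.

\begin{lem}\label{lem:lead}
Let $\omega=\lead P$. If none of the first $r$ letters of $\omega$ is congruent to $i$ modulo $2$, then $\lead(E_i^{(r)}P)=\omega+1_{\{1,\dots,r\}}$. If the last $r$ letters are all congruent to $i$, then $\lead(F_i^{(r)}P)=\omega-1_{\{n-r+1,\dots,n\}}$.
\end{lem}

\begin{proof}
The order is invariant under translations. Among the $1_J$ with $\#J=r$, the largest is $1_{\{1,\dots,r\}}$ and the smallest is $1_{\{n-r+1,\dots,n\}}$. So the stated word bounds all terms produced by \eqref{eq:div}, and it is produced exactly once.
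\end{proof}

\subsection{Null cycles}

Let $2l\le n$. Denote by $\Nc_{n,l}$ the subspace of weight $n-2l$ in $\sum_{r\ge1}F_1^{(r)}V^{\otimes n}$. The elements of $\Nc_{n,l}\otimes K_n$ are called \emph{null}. Each $F_1^{(r)}$ is a multiple of a monomial in $F_1$ and $F_1^{(2)}$, so this agrees with the definition in \cite{JMMT}.

Call a sign word \emph{admissible} if each of its final segments contains at least as many $+$ as $-$. The number of admissible words of length $n$ with $l$ minus signs is
\[
d_{n,l}=\binom nl-\binom n{l-1}.
\]

\begin{lem}\label{lem:null}
If $\epsilon$ is not admissible, then $v_\epsilon$ is congruent modulo $\Nc_{n,l}$ to a linear combination of $v_{\epsilon'}$ with $\epsilon'$ admissible and $\epsilon'<\epsilon$.
\end{lem}

\begin{proof}
Write $v_\epsilon=x\otimes x'$, where $x'\in V^{\otimes k}$ has negative weight. We claim that $x'\in\sum_{r\ge1}F_1^{(r)}V^{\otimes k}$. Otherwise the dual module contains a nonzero vector of positive weight killed by all $F_1^{(r)}$. Under $U_{\sqrt{-1}}(\mathfrak{sl}_2)$ it generates a finite-dimensional module with only positive weights, which contradicts Weyl symmetry.

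By the coproduct formula, $x\otimes F_1^{(r)}x''$ is congruent to a combination of the vectors $F_1^{(s)}x\otimes F_1^{(r-s)}x''$ with $s\ge1$. These involve only sign words smaller than $\epsilon$. Induction on $\epsilon$ finishes the proof.
\end{proof}

\section{The space of $\infty$-cycles of bounded type}\label{sec:infty}

\subsection{Types}

An \emph{$\infty$-cycle} of weight $m$ is a sequence $\bp=(P_{n,l})_{n-2l=m}$ of deformed cycles such that
\begin{multline}\label{eq:link}
P_{n+2,l+1}(X_1,\dots,X_l,z^{-1}|z_1,\dots,z_n,z,-z)\\
=z^{-n-1}\prod_{p=1}^l(1-X_p^2z^2)\cdot P_{n,l}(X_1,\dots,X_l|z_1,\dots,z_n).
\end{multline}
These form a space $\Zb[m]$, and $\Zb=\oplus_m\Zb[m]$. We call $\bp$ \emph{$N$-minimal} if $P_{n,l}=0$ for $n<N$. Its $N$-th component is then a minimal cycle. The degree of a homogeneous $\infty$-cycle is $n^2/4+\deg_0P_{n,l}$.

By \cite[Section 3]{JMMT}, $U$ acts componentwise on $\Zb$. For $m\ge0$ there is an $\infty$-cycle
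\[
{\bf 1}_m=(1_m,\ X^{m+1},\ X^{m+1}\wedge X^{m+3},\ \dots)\in\Zb[m],
\]
and all of these lie in $\Zh:=U.{\bf 1}_0+U.{\bf 1}_1$.

From now on $a\in\Z_{\ge0}$ and $b\in\frac12\Z_{\ge0}$. An $\infty$-cycle of weight $m\equiv2b\bmod2$ has \emph{type} $(a,b)$ if
\[
P_{n,l}\text{ has range }[-a,\ b-n/2]\quad\text{for all }n.
\]
Let $\Zc^{a,b}\subset\Zb$ be the span of all $\infty$-cycles of this type. For $N\equiv2b\bmod2$, let $W_N^{a,b}$ be the set of elements of $\Wh_N$ with range $[-a,b-N/2]$. Let $\Sc_N^{a,b}$ be the set of weakly decreasing words of length $N$ with exponents in this interval. Both vanish for $N>2(a+b)$.

\begin{lem}\label{lem:u}
The element ${\bf u}_{a,b}=x^+_{-2a+1}\cdots x^+_{-3}x^+_{-1}.{\bf 1}_{2b}$ of $\Zh$ has type $(a,b)$. It has weight $2(a+b)$, and its component with $n=2(a+b+l)$ is a nonzero multiple of
\begin{equation}\label{eq:u}
e_n^{-a}\,X^{2b+1}\wedge X^{2b+3}\wedge\dots\wedge X^{2b+2l-1}.
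\end{equation}
\end{lem}

\begin{proof}
We prove \eqref{eq:u} by induction on $a$. Put $X_l=t$ in \eqref{eq:u} and divide by $\prod_j(1-z_jt)$. The leading power at $t=\infty$ is $t^{2b+2l-1-n}=t^{-2a-1}$. Up to sign, its coefficient is \eqref{eq:u} with $(a,l)$ replaced by $(a+1,l-1)$. So (C2) gives the induction step. By Lemma \ref{lem:range}(2), \eqref{eq:u} has range $[-a,-a-l]$, and $-a-l=b-n/2$.
\end{proof}

\subsection{Lifting with bounds}

\begin{prop}\label{prop:lift}
For each $\omega\in\Sc_N^{a,b}$ there is a homogeneous $N$-minimal $\infty$-cycle $\bp_\omega\in\Zh$ of type $(a,b)$ whose $N$-th component has leading word $\omega$.
\end{prop}

\begin{proof}
For $N=0$ take ${\bf 1}_0$. For $N\ge1$ we use induction on $k=a+b-N/2\ge0$. At each step, Lemma \ref{lem:lead} gives the leading word and Lemma \ref{lem:range}(3) gives the type.

If $k=0$, then $\omega$ consists of $N-r$ letters $-2a+1$ followed by $r$ letters $-2a$. Take $\bp_\omega=F_1^{(r)}{\bf u}_{a,b}$.

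Let $k\ge1$ and $b\ge1$, and put $s=b-N/2$. Lower by one all letters of $\omega$ equal to $2s+1$, say $r'$ of them. In the resulting word, lower by one all letters equal to $2s$, say $r$ of them. This gives $\omega'\in\Sc_N^{a,b-1}$. Take $\bp_\omega=E_1^{(r')}E_0^{(r)}\bp_{\omega'}$.

Let $k\ge1$ and $b<1$, so that $a\ge1$. Raise by one the $r'$ letters equal to $-2a$. In the resulting word, raise by one the $r$ letters equal to $-2a+1$. This gives $\omega'\in\Sc_N^{a-1,b}$. Take $\bp_\omega=F_1^{(r')}F_0^{(r)}\bp_{\omega'}$.
\end{proof}

We can now state the refinement of \eqref{eq:old}. The associated graded space is taken for the filtration by $N$-minimality.

\begin{thm}\label{thm:cycles}
The $\bp_\omega$, for $N\equiv2b\bmod2$ and $\omega\in\Sc_N^{a,b}$, form a basis of $\Zc^{a,b}$. Taking first terms gives an isomorphism
\[
\operatorname{gr}\Zc^{a,b}\simeq\bigoplus_{N\equiv2b\bmod2}W_N^{a,b}.
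\]
An $\infty$-cycle belongs to $\Zh$ if and only if it has type $(a,b)$ for some $a,b$.
\end{thm}

\begin{proof}
Take first $a=0$ and $b$ arbitrary. For every weakly decreasing word with nonnegative letters, $l$ of them even, Proposition \ref{prop:lift} gives a homogeneous element of $W_{N,l}$ with that leading word. These elements are independent. Counted by the sum of the exponents, the words have generating function $1/((q)_l(q)_{N-l})$. By (C4) we have found a basis of $W_{N,l}$. Multiplying by powers of $e_N$, we see that every nonzero element of $\Wh_N$ has a weakly decreasing leading word.

Hence a nonzero $P\in W_N^{a,b}$ has $\lead P=\omega\in\Sc_N^{a,b}$. Subtracting a multiple of the first term of $\bp_\omega$ lowers the leading word and stays inside $W_N^{a,b}$. As $\Sc_N^{a,b}$ is finite, the first terms of the $\bp_\omega$ form a basis of $W_N^{a,b}$.

The first term of a nonzero element of $\Zc^{a,b}$ lies in some $W_N^{a,b}$, so $N\le2(a+b)$. Finitely many subtractions of $\bp_\omega$'s therefore reduce the element to zero. This proves the first two assertions and the inclusion $\Zc^{a,b}\subset\Zh$. Conversely, ${\bf 1}_i$ has type $(0,i/2)$, so each $\infty$-cycle in $\Zh$ has a type by Lemma \ref{lem:range}(3).
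\end{proof}

\subsection{Characters}

In a character, $q$ records the degree and $y$ the weight. (The opposite sign of the degree is used in \cite{JMMT}.) The level one Demazure characters are
\[
\chi(q,y;L)=\sum_{m\equiv2L\bmod2}\qbin{2L}{L+m/2}q^{m^2/4}y^m,\qquad
\qbin nk=\frac{(q)_n}{(q)_k(q)_{n-k}},
\]
where the binomial is zero unless $0\le k\le n$.

\begin{prop}\label{prop:char}
We have $\operatorname{ch}\Zc^{a,b}=\chi(q^{-1},y;a)\,\chi(q,y;b)$. In particular, $\dim\Zc^{a,b}=4^{a+b}$.
\end{prop}

\begin{proof}
Put $M=a+b+m/2$ and $M'=a+b-m/2$. The coefficient of $y^m$ vanishes on both sides unless $M,M'\ge0$. A word of weight $m$ in $\Sc_N^{a,b}$ is given by two multisets of exponents, one for each sign, taken from $j+1$ consecutive integers, where $j=a+b-N/2$. By Theorem \ref{thm:cycles}, the coefficient on the left is
\[
q^{b^2-a^2}\sum_jq^{j(j-2b)}\qbin Mj\qbin{M'}j.
\]
The coefficient on the right is
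\[
q^{b^2-a^2}\sum_jq^{j(j-2b)}\qbin{2b}j\qbin{2a}{M'-j}.
\]
Heine's transformation \cite[(III.2)]{GR}, applied to ${}_2\phi_1(q^{-M},q^{-M'};q;q,xq^{M+M'+1})$, gives the polynomial identity
\[
\sum_jq^{j^2}x^j\qbin Mj\qbin{M'}j
=\sum_{j=0}^{M'}(-1)^jq^{j(j+1)/2}\,\frac{(x)_j}{(q)_j}\,\frac{(xq^{M+1+j})_{M'-j}}{(q)_{M'-j}}.
\]
At $x=q^{-2b}$ it says that the two coefficients agree.
\end{proof}

\section{Completeness of form factors}\label{sec:ff}

\subsection{Axioms and growth conditions}

Let $\Pp$ be the flip on $V\otimes V$, and let $\Gamma_2$ be the double gamma function with periods $(2\pi,2\pi)$. The $S$-matrix is
\[
S(\beta)=\frac{\zeta(-\beta)}{\zeta(\beta)}\,\frac{\beta-\pi i\Pp}{\beta-\pi i},\qquad
\zeta(\beta)=\frac{\Gamma_2(3\pi-i\beta)\,\Gamma_2(\pi+i\beta)}{\Gamma_2(2\pi-i\beta)\,\Gamma_2(i\beta)}.
\]
It is holomorphic and invertible near the real axis. Write $S_{j,k}=S_{j,k}(\beta_j-\beta_k)$, and put
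\[
\Sigma_n=\{\beta\in\C^n:\ \beta_1,\dots,\beta_{n-1}\text{ real and distinct},\ 0\le\operatorname{Im}\beta_n\le2\pi\}.
\]
A \emph{form factor} is a tower of meromorphic functions $f_n:\C^n\to V^{\otimes n}$ with the following properties.
\begin{itemize}
\item[(A0)] $\prod_{j<n}(\beta_n-\beta_j-\pi i)\cdot f_n$ is holomorphic near $\Sigma_n$.
\item[(A1)] $f_n(\dots,\beta_{j+1},\beta_j,\dots)=\Pp_{j,j+1}S_{j,j+1}f_n(\dots,\beta_j,\beta_{j+1},\dots)$.
\item[(A2)] $f_n(\beta_1,\dots,\beta_n+2\pi i)=e^{n\pi i/2}\,\Pp_{n,n-1}\cdots\Pp_{2,1}f_n(\beta_n,\beta_1,\dots,\beta_{n-1})$.
\item[(A3)] The residue of $f_n$ at $\beta_n=\beta_{n-1}+\pi i$ is
\[
\bigl(1+e^{-n\pi i/2}S_{n-1,n-2}\cdots S_{n-1,1}\bigr)\,f_{n-2}\otimes(v_+\otimes v_--v_-\otimes v_+).
\]
\end{itemize}
Here (A1)--(A3) are the axioms of \cite{JMMT}. Condition (A0) is the standard analyticity requirement \cite{S,NT,JMT}, taken on the closed strip.

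Let $\Omega_{n,l}\subset V^{\otimes n}$ be the space of $\mathfrak{sl}_2$-singular vectors of weight $n-2l$. Its dimension is $d_{n,l}$. A form factor has \emph{highest weight} $m\ge0$ if every $f_n$ is singular of weight $m$.

We write $g\in O[s,s']$ if, for each choice of distinct real $\beta_1,\dots,\beta_{n-1}$, there is a constant $C$ such that on $\Sigma_n$
\[
|g|\le C|\beta_n|^C|z_n|^{s}\quad(\operatorname{Re}\beta_n\le-C),\qquad
|g|\le C|\beta_n|^C|z_n|^{s'}\quad(\operatorname{Re}\beta_n\ge C).
\]
Both indices add under multiplication. For $m\equiv2b\bmod2$, let $\Fc^{a,b}[m]$ be the space of form factors of highest weight $m$ with $f_n\in O[-a,b]$ for all $n\ge1$. Set
\[
\Fc[m]=\bigcup_{a,b}\Fc^{a,b}[m],\qquad\Fc=\bigoplus_{m\ge0}\Fc[m].
\]
Let $\Fc^{\exp}[m]$ be the larger space in which $a$ and $b$ may depend on $n$.

\subsection{The hypergeometric integral}

For $P\in A_{n,l}$ with $2l\le n$, and with $X_p=e^{-\alpha_p}$, define
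\[
\psi_P=\sum_\epsilon v_\epsilon\int_{\mathcal C^l}\prod_{p=1}^l\phi(\alpha_p)\,d\alpha_p\
\operatorname{Skew}\Bigl(\prod_{p=1}^lg_{m_p}(\alpha_p)\prod_{p<p'}(\alpha_p-\alpha_{p'}+\pi i)\Bigr)\,P.
\]
Here $m_1<\dots<m_l$ are the positions of the minus signs in $\epsilon$, and
\begin{gather*}
\phi(\alpha)=\prod_{j=1}^n\frac1{1-e^{\beta_j-\alpha}}\,
\frac{\Gamma\bigl(\frac{\alpha-\beta_j+\pi i}{-2\pi i}\bigr)}{\Gamma\bigl(\frac{\alpha-\beta_j}{-2\pi i}\bigr)},\qquad
g_k(\alpha)=\frac1{\alpha-\beta_k}\prod_{j<k}\frac{\alpha-\beta_j+\pi i}{\alpha-\beta_j}.
\end{gather*}
The contour $\mathcal C$ runs from $-\infty$ to $+\infty$. It passes above the points $\beta_j-2\pi i\Z_{\ge0}$ and below the points $\beta_j-\pi i+2\pi i\Z_{\ge0}$. Put
\[
\kappa_n=e^{\frac n4\sum_j\beta_j}\prod_{j<k}\zeta(\beta_j-\beta_k),\qquad
f_P=c_{n,l}\,\kappa_n\psi_P,\qquad\ff_\bp=(f_{P_{n,l}}).
\]
The $c_{n,l}$ are nonzero normalizing constants whose values play no role. For $f=\kappa_n\psi$, the axioms (A1) and (A2) are equivalent to
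\begin{align}
\psi(\dots,\beta_{j+1},\beta_j,\dots)&=\frac{x\,\Pp_{j,j+1}-\pi i}{x-\pi i}\,\psi,\qquad x=\beta_j-\beta_{j+1},\label{eq:ex}\\
\psi(\beta_1,\dots,\beta_n+2\pi i)&=\Pp_{n,n-1}\cdots\Pp_{2,1}\,\psi(\beta_n,\beta_1,\dots,\beta_{n-1}).\label{eq:cyc}
\end{align}
We use three published results.
\begin{itemize}
\item[(F1)] \cite{NPT} The function $\psi_P$ is meromorphic with values in $\Omega_{n,l}$. If $P\in\Ch_{n,l}$, it satisfies \eqref{eq:ex} and \eqref{eq:cyc}.
\item[(F2)] \cite{T}, see also \cite[Theorem 2]{NT}. We have $\psi_P=0$ if and only if $P$ is null. For generic $\beta$, the vectors $\psi_P(\beta)$ span $\Omega_{n,l}$.
\item[(F3)] \cite{NT}, in the form of \cite[Theorem 4.1]{JMMT}. If $\bp\in\Zb[m]$ and $m\ge0$, then $\ff_\bp$ has at most simple poles along $\beta_n=\beta_{n-1}+\pi i$ and satisfies (A1)--(A3).
\end{itemize}
For homogeneous $\bp$, the Lorentz spin of $\ff_\bp$ is the degree of $\bp$. The next lemma is proved in Appendix \ref{app:est}.

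\begin{lem}\label{lem:est}
Let $n\ge1$ and $P\in\Ch_{n,l}$.
\begin{enumerate}
\item $\psi_P$ is holomorphic near $\Sigma_n$, away from the hyperplanes $\beta_n=\beta_j+\pi i$.
\item If $P$ has range $[s,s']$, then $\psi_P\in O[s,s']$.
\item $\kappa_n$ is holomorphic near $\Sigma_n$. Its zeros there are simple, and lie on $\beta_n=\beta_j$ and $\beta_n=\beta_j+2\pi i$. Moreover $\kappa_n^{\pm1}\in O[\pm\frac14,\pm(\frac n2-\frac14)]$.
\end{enumerate}
\end{lem}

By (A1), the pole along $\beta_n=\beta_j+\pi i$ has the same order for all $j<n$. So (F3) and Lemma \ref{lem:est} show that $\ff_\bp$ satisfies (A0), and that
\begin{equation}\label{eq:easy}
\ff_\bp\in\Fc^{\exp}[m]\ \text{ for }\bp\in\Zb[m],\qquad
\ff_\bp\in\Fc^{a,b}[m]\ \text{ for }\bp\in\Zc^{a,b}[m].
\end{equation}

\subsection{Minimal form factors}

Fix $n\ge1$ and $l\le n/2$. A \emph{regular solution} is a meromorphic $\Omega_{n,l}$-valued function that satisfies (A1) and (A2) and is holomorphic near $\Sigma_n$. By (A0), (A3) and (A1), the first nonzero member of a form factor of highest weight $n-2l$ is a regular solution if its index is $n$.

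Let $w$ run over the admissible sign words of length $n$ with $l$ minus signs. Put
\[
D(w)=\{j:(w_j,w_{j+1})=(-,+)\},\qquad\delta(w)=\#D(w).
\]
Let $\omega(w)$ be the word with sign word $w$ whose $j$-th exponent is $\#\{k\in D(w):k\ge j\}$. It is weakly decreasing. Apply Proposition \ref{prop:lift} to $\omega(w)$ with $(a,b)=(0,\delta(w)+n/2)$, and let $P_w$ be the first term of the resulting $\infty$-cycle. Set $\psi_w=\psi_{P_w}$. Then $P_w\in\Wh_{n,l}$ has range $[0,\delta(w)]$, and $f_{P_w}$ is a regular solution. By Lemma \ref{lem:est},
\begin{equation}\label{eq:psiw}
\psi_w\text{ is holomorphic near }\Sigma_n,\qquad\psi_w\in O[0,\delta(w)].
\end{equation}

Put $r=d_{n-2,l-1}$, with $r=0$ if $l=0$. Deleting the pair $(-,+)$ at positions $j,j+1$ shows that exactly $r$ of the words $w$ have $j\in D(w)$. Hence
\begin{equation}\label{eq:sum}
\sum_w\delta(w)=(n-1)r.
\end{equation}
The number $r$ is also the multiplicity of the eigenvalue $-1$ of $\Pp_{j,j+1}$ on $\Omega_{n,l}$, because that eigenspace is the tensor product of a singlet with $\Omega_{n-2,l-1}$.

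\begin{prop}\label{prop:det}
Let $\Delta=\det(\psi_w)_w$, computed in a fixed basis of $\Omega_{n,l}$. There is a constant $c\ne0$ such that
\[
\Delta=c\prod_{j<k}\Bigl(\frac{z_j+z_k}{\beta_j-\beta_k+\pi i}\Bigr)^r.
\]
\end{prop}

\begin{proof}
We first show that $\Delta\neq0$. By Lemma \ref{lem:null}, $P_w$ is congruent modulo null cycles to a combination $\overline P_w$ of words with admissible sign words, and $\lead\overline P_w=\omega(w)$. Multiplication by a nonzero polynomial does not change the sign word of the leading word. As the $w$ are distinct, the $\overline P_w$ are independent over $K_n$. By Lemma \ref{lem:null} and (F2), the $d_{n,l}$ vectors $\psi_{v_\epsilon}(\beta)$ with $\epsilon$ admissible span $\Omega_{n,l}$ for generic $\beta$. They are thus a basis, and $\Delta\ne0$.

The operator in \eqref{eq:ex} has determinant $\bigl((\pi i+x)/(\pi i-x)\bigr)^r$ on $\Omega_{n,l}$. So
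\[
Q=\Delta\prod_{j<k}(\beta_j-\beta_k+\pi i)^r
\]
is symmetric. The operator in \eqref{eq:cyc} has determinant $(-1)^{(n-1)r}$. Since
\[
(-1)^{(n-1)r}\prod_{j<n}(\beta_j-\beta_n-\pi i)^r=\prod_{j<n}(\beta_n-\beta_j+\pi i)^r,
\]
we get $Q(\beta_1,\dots,\beta_n+2\pi i)=Q(\beta_n,\beta_1,\dots,\beta_{n-1})=Q$.

Fix distinct real $\beta_1,\dots,\beta_{n-1}$. By \eqref{eq:psiw} and \eqref{eq:sum}, $Q$ is a holomorphic function of $z_n\in\C^\times$ that lies in $O[0,(n-1)r]$. It is therefore a polynomial of degree at most $(n-1)r$. It vanishes to order at least $r$ at each of the $n-1$ points $-z_j$. Consequently $Q/\prod_{j<k}(z_j+z_k)^r$ does not depend on $\beta_n$. By analytic continuation this holds for all $\beta$. The quotient is symmetric, so it is constant.
\end{proof}

Let $\Oc_n$ be the ring of symmetric holomorphic functions on $(\C^\times)^n$.

\begin{thm}\label{thm:minimal}
Every regular solution is $f=\sum_wc_wf_{P_w}$ with unique $c_w\in\Oc_n$. If $n\equiv2b\bmod2$, then $f\in O[-a,b]$ if and only if each $c_w$ is a Laurent polynomial with all exponents in $[-a,\ b-n/2-\delta(w)]$.
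\end{thm}

\begin{proof}
Put $\psi=f/(c_{n,l}\kappa_n)$. By Cramer's rule, $\psi=\sum c_w\psi_w$ with $c_w=\Delta_w/\Delta$, where $\Delta_w$ is the determinant with $\psi_w$ replaced by $\psi$. The expansion is unique, and $\psi$ and the $\psi_w$ all satisfy \eqref{eq:ex} and \eqref{eq:cyc}. Hence $c_w$ is symmetric and $2\pi i$-periodic.

By Proposition \ref{prop:det}, $\Delta$ has no zero on $\Sigma_n$. By Lemma \ref{lem:est}(3), the only possible poles of $c_w$ near $\Sigma_n$ are simple ones along $\beta_n=\beta_j$ and $\beta_n=\beta_j+2\pi i$. The function $(\beta_n-\beta_j)c_w$ is odd under the exchange of $\beta_j$ and $\beta_n$. It therefore vanishes on $\beta_n=\beta_j$, and there is no pole. By periodicity and symmetry, $c_w$ is holomorphic near each point at which $n-1$ of the variables are real and distinct.

To see that $c_w$ is entire we use Bernstein's argument. Take disjoint compact real intervals $I_1,\dots,I_n$. Expand $c_w$ on their product in Chebyshev polynomials, with coefficients $\gamma_{k_1,\dots,k_n}$. In each variable $\beta_j$ the function extends to $\C$, and it is bounded on compact sets uniformly for $\beta_i\in I_i$ $(i\neq j)$. This gives $|\gamma_k|\le C_\rho\rho^{-k_j}$ for every $\rho>1$ and every $j$. Hence $|\gamma_k|\le C_\rho\rho^{-(k_1+\dots+k_n)/n}$ for every $\rho$. The series defines an entire function, which must equal $c_w$. Thus $c_w\in\Oc_n$.

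Suppose that $f\in O[-a,b]$. Then $\psi\in O[-a-\frac14,\,b-\frac n2+\frac14]$. Proposition \ref{prop:det} gives $\Delta^{-1}\in O[0,-(n-1)r]$. With \eqref{eq:psiw} and \eqref{eq:sum} we obtain
\[
c_w\in O\bigl[-a-\tfrac14,\ b-\tfrac n2-\delta(w)+\tfrac14\bigr].
\]
So the Laurent coefficients of $c_w$ in $z_n$ outside the stated interval vanish for distinct positive $z_1,\dots,z_{n-1}$, and hence identically. Symmetry gives the same for each variable. The converse follows from Lemma \ref{lem:est}.
\end{proof}

In particular, a regular solution of exponential growth equals $f_P$ for the minimal cycle $P=\sum c_wP_w$. This is the statement assumed in \cite{N1} and in \cite[Section 4.2]{JMMT}.

\subsection{The space of local operators}

For $m\ge0$, let $\Lc[m]$ be the quotient of $\Zh[m]$ by the $\infty$-cycles all of whose components are null. Put $\Lc=\oplus_{m\ge0}\Lc[m]$, and let $\Phi$ be induced by $\bp\mapsto\ff_\bp$.

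\begin{thm}\label{thm:main}
Let $m\ge0$.
\begin{enumerate}
\item We have $\Fc^{a,b}[m]=\{\ff_\bp:\bp\in\Zc^{a,b}[m]\}$. The map $\Phi:\Lc\to\Fc$ is an isomorphism.
\item We have $\Fc^{\exp}[m]=\{\ff_\bp:\bp\in\Zb[m]\}$.
\item Every form factor of highest weight $m$ is $\ff_\bp$ for a sequence $\bp$ with $P_{n,l}\in\Ch_{n,l}\otimes_{\Rh_n}\Oc_n$ that satisfies \eqref{eq:link}.
\end{enumerate}
\end{thm}

\begin{proof}
The inclusions from right to left are \eqref{eq:easy}. Let $f_N$ be the first nonzero member of a form factor $\ff$. If $N=0$, we remove it by subtracting a multiple of $\ff_{{\bf 1}_0}$. So let $N\ge1$.

(1) Let $\ff\in\Fc^{a,b}[m]$. By Theorem \ref{thm:minimal}, $f_N=f_P$ with $P=\sum c_wP_w\in W_N^{a,b}$. As $P\ne0$, we have $N\le2(a+b)$. By Theorem \ref{thm:cycles}, $P$ is the first term of some $\bp\in\Zc^{a,b}[m]$. Then $\ff-\ff_\bp$ lies in $\Fc^{a,b}[m]$ and begins at a larger index. After finitely many steps we reach zero. Since $\Zh[m]=\bigcup_{a,b}\Zc^{a,b}[m]$ by Theorem \ref{thm:cycles}, $\Phi$ maps $\Lc$ onto $\Fc$. It is injective by (F2).

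(2) The same procedure applies, with $(a,b)$ changing at each step. It yields $N$-minimal $\infty$-cycles $\bp_N$, for increasing $N$, such that $\ff=\sum_N\ff_{\bp_N}$. The sum $\sum_N\bp_N$ is finite in each component, so it belongs to $\Zb[m]$.

(3) By Theorem \ref{thm:minimal}, $f_N=\sum_w f_{c_wP_w}$ with $c_w\in\Oc_N$. Lemma \ref{lem:hol} extends each $c_wP_w$ to a tower that gives a form factor. We conclude as in (2).
\end{proof}

\noindent{\it Remark.}\quad The space $\Fc^{\exp}[m]$ is strictly larger than $\Fc[m]$. For each $N\in m+2\Z_{\ge0}$ it contains a form factor that begins at index $N$, and it contains all infinite linear combinations of these. Its dimension is therefore uncountable, while that of $\Lc$ is countable.

\begin{cor}\label{cor:count}
Consider all form factors, with no highest weight condition, such that $f_n=0$ for $n\not\equiv2b\bmod2$ and $f_n\in O[-a,b]$ for all $n\ge1$. They form a space of dimension $4^{a+b}$. Its character with respect to Lorentz spin and $\mathfrak{sl}_2$-weight is $\chi(q^{-1},y;a)\,\chi(q,y;b)$.
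\end{cor}

\begin{proof}
The projections onto $\mathfrak{sl}_2$-isotypic components preserve the axioms and the bounds. So the space is $\oplus_m\Fc^{a,b}[m]\otimes S^mV$, where $m\le2(a+b)$.

By Theorems \ref{thm:minimal} and \ref{thm:cycles}, the first terms of index $N$ in $\Fc^{a,b}[m]$ have a basis indexed by pairs $(w,\nu)$. Here $\nu$ is a weakly decreasing sequence in $[-a,b-N/2-\delta(w)]$, and it labels a monomial symmetric function. The map $(w,\nu)\mapsto\omega(w)+2\nu$ is a bijection onto the words of weight $m$ in $\Sc_N^{a,b}$ with admissible sign word. The Lorentz spin is $N^2/4$ plus the sum of the exponents.

Fix the exponents of a word in $\Sc_N^{a,b}$, and let $n_1,n_2,\dots$ be their multiplicities. The words with these exponents label a weight basis of $\bigotimes_kS^{n_k}V$. By the Clebsch--Gordan rule, the admissible ones label its irreducible summands. Hence our space has the same character as $\Zc^{a,b}$, and Proposition \ref{prop:char} applies.
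\end{proof}

We close with two examples.

\medskip
\noindent{\bf Type $(0,1)$}.\quad The space has dimension $4$. It is spanned by the identity and one chiral component of the three $su(2)$ currents.

\medskip
\noindent{\bf Type $(1,1)$}.\quad The space has dimension $16$. It consists of the identity, three triplets and a singlet beginning at $N=2$, and a quintuplet beginning at $N=4$. For $(n,l)=(2,1)$ the only admissible word is $w=(-,+)$, and $P_w$ is a multiple of $z_1+z_2$. The singlet beginning at $N=2$ has first term $e_2^{-1}P_w$, which gives the two-particle form factor of the trace of the energy-momentum tensor.

\appendix

\section{Proof of Lemma \ref{lem:est}}\label{app:est}

Let $P=p_1\wedge\dots\wedge p_l$, and expand the product $\prod_{p<p'}(\alpha_p-\alpha_{p'}+\pi i)$. Each component of $\psi_P$ becomes a polynomial, with constant coefficients, in the integrals
\begin{equation}\label{eq:J}
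\int_{\mathcal C}\phi(\alpha)\,\alpha^hg_k(\alpha)\,p_j(e^{-\alpha})\,d\alpha,\qquad0\le h\le l-1.
\end{equation}
If $p_j$ is a power of $X$ of degree less than $n$, the integrand is $O(|\alpha|^{l-2-n/2})$ at infinity, locally uniformly in $\beta$. Here $l-2-n/2\le-2$. So \eqref{eq:J} is holomorphic unless the contour is pinched. A pinch requires $\beta_j-\beta_k\in-\pi i+2\pi i\Z_{\ge0}$ for some $j\ne k$. On $\Sigma_n$ this happens only for $\beta_n=\beta_j+\pi i$. This proves (1).

For (2), write $\psi_P=\sum p_\epsilon\psi_{v_\epsilon}$. By Lemma \ref{lem:range}(1), the bounds on $p_\epsilon$ in the definition of the range remain valid when $z_1,\dots,z_{n-1}$ are given positive values. It is enough to show that \eqref{eq:J} lies in $O[0,0]$ when $p_j$ is one of $G_1,\dots,G_n$.

Fix distinct real $\beta_1,\dots,\beta_{n-1}$, and let $|\operatorname{Re}\beta_n|$ be large. Choose $\mathcal C$ inside a fixed horizontal strip, horizontal apart from a detour of bounded length near each line $\operatorname{Re}\alpha=\operatorname{Re}\beta_j$. We may keep it at a fixed positive distance from all points of $\beta_j+\pi i\Z$. On this contour the functions
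\[
\frac{G_i(X)}{\prod_j(1-z_jX)}=\frac1{1-z_iX}\prod_{j<i}\frac{1+z_jX}{1-z_jX}
\]
are bounded uniformly in $\beta_n$. By Stirling's formula the $j$-th ratio of gamma functions is $O((1+|\alpha-\beta_j|)^{-1/2})$. Also $g_k=O((1+|\alpha-\beta_k|)^{-1})$. Since $(1+|\alpha-\beta_n|)^{-1}\le(1+|\beta_n|)(1+|\alpha|)^{-1}$, the integrand is
\[
O\bigl((1+|\beta_n|)^{3/2}(1+|\alpha|)^{l-2-n/2}\bigr).
\]
This proves (2).

The function $\Gamma_2$ has no zeros. Its poles lie in $-2\pi\Z_{\ge0}$, and the pole at $0$ is simple. So in the strip $-2\pi\le\operatorname{Im}\beta\le0$, the function $\zeta$ is holomorphic, and its only zeros are simple ones at $0$ and $-2\pi i$. Barnes' asymptotic expansion gives, in vertical strips and for some constant $\lambda$,
\[
\log\Gamma_2(2\pi x+\pi)-\log\Gamma_2(2\pi x)=-\tfrac x2\log x+\lambda x+O(\log|x|).
\]
Add this formula at $x=t$ and at $x=1-t$, where $t=i\beta/2\pi$. We get
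\[
\log\zeta(\beta)=\tfrac t2\bigl(\log(-t)-\log t\bigr)+O(\log|\beta|).
\]
Hence $\log|\zeta(\beta)|=|\operatorname{Re}\beta|/4+O(\log|\beta|)$. Now (3) follows from the definition of $\kappa_n$. \qed

\section{Cycles with holomorphic coefficients}\label{app:hol}

\begin{lem}\label{lem:hol}
Let $N\ge1$, $2l\le N$, $P\in\Wh_{N,l}$ and $c\in\Oc_N$. There is an $N$-minimal sequence $\bp$ with coefficients in the rings $\Oc_n$ that satisfies \eqref{eq:link}, has $N$-th component $cP$, and for which $\ff_\bp$ is a form factor.
\end{lem}

\begin{proof}
We use a standard consequence of Cauchy's formula. Suppose that $\varphi_k$ and $D\not\equiv0$ are holomorphic on a domain and that $D\varphi_k$ converges locally uniformly. Then $\varphi_k$ converges locally uniformly.

The $e_j$ identify $(\C^\times)^N/\mathfrak S_N$ with $\C^{N-1}\times\C^\times$. Expanding in a Laurent series in $e_N$, we can write $c=\tilde c(e_1,\dots,e_N,e_N^{-1})$, where $\tilde c(x)=\sum_k\tilde c_kx^k$ is entire on $\C^{N+1}$. By (C3), choose $g\in U$ of weight $-2l$ with $g.1_N=P$. Choose also $h_1,\dots,h_{N+1}\in U$ of weight zero that send $1_N$ to $e_1,\dots,e_N,e_N^{-1}$. Put
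\[
\bp=\sum_k\tilde c_k\ g\,h_1^{k_1}\cdots h_{N+1}^{k_{N+1}}.{\bf 1}_N.
\]
The partial sums are $N$-minimal elements of $\Zh$. For each $n$, the elements $g$ and $h_j$ act on $V^{\otimes n}\otimes K_n$ by matrices of Laurent polynomials. Since $\tilde c$ is entire, the $n$-th component of the series converges locally uniformly on $(\C^\times)^n$ after multiplication by a fixed polynomial, which clears the denominators of Lemma \ref{lem:range}(1). By the opening remark, its coefficients in the monomials of $X_1,X_2,\dots$ converge locally uniformly. The limit satisfies \eqref{eq:link}, and its $N$-th component is $cP$.

The $n$-th member of the form factor of a partial sum is a combination of these coefficients with finitely many fixed meromorphic functions. So (A1) and (A2) pass to the limit. After multiplication by $\prod_{j<n}(\beta_n-\beta_j-\pi i)$, these members are holomorphic on a common neighbourhood of $\Sigma_n$. By the opening remark again, they converge there locally uniformly. Hence (A0) and (A3) also pass to the limit.
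\end{proof}

\end{document}
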